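\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{nonumtheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}

\begin{document}

\title{Vinogradov's Three Primes Theorem for Primes of the Form $p^2+4q^2$}
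\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every large integer $N\equiv 15\pmod{24}$ with $5\nmid N$
is a sum of three primes, each of the form $p^2+4q^2$ with $p$ and $q$
prime. More generally, we obtain the asymptotic formula in the ternary
Goldbach problem for primes $f(x,y)$, where $f$ is any primitive positive
definite quadratic form and any fixed number of linear polynomials in
$x,y$, no two of them parallel, are also required to be prime. The proof
rests on a transference principle that is uniform in the frequency, and
builds on the method of Green and Sawhney.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ternary Goldbach problem for primes that are
themselves built from primes. Vinogradov \cite{vinogradov} showed that
each large odd integer is a sum of three primes. Shao \cite{shao} found a
proof based on Green's transference principle \cite{green}, which needs
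little about the primes beyond a sieve majorant and lower bounds for
their density. One would like to know how special the three primes can be
taken to be. Transference has settled the problem for almost twin primes
\cite{ms}, for almost equal primes \cite{mms}, and for primes of the form
$x^2+y^2+1$ \cite{teravainen}.

The result closest to ours is due to Grimmelt \cite{grimmelt}. Fouvry and
Iwaniec \cite{fi} had counted the primes $x^2+p^2$ with $p$ prime, and
Grimmelt proved that every large $N\equiv 3\pmod 4$ is a sum of three of
them. Both works depend on the variable $x$ being unrestricted. The
existence of such primes with both variables prime was shown much more
recently \cite{gs}.

\begin{nonumtheorem}[Green and Sawhney]
If $n$ is a positive integer congruent to $0$ or $4$ modulo $6$, then
there are infinitely many primes $p^2+nq^2$ with $p$ and $q$ prime.
\end{nonumtheorem}

We show that Vinogradov's theorem holds for these primes.

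\begin{theorem}\label{thm:gs}
Every sufficiently large integer $N\equiv 15\pmod{24}$ with $5\nmid N$
can be written as
\[ N=(p_1^2+4q_1^2)+(p_2^2+4q_2^2)+(p_3^2+4q_3^2), \]
where the nine numbers $p_i$, $q_i$ and $p_i^2+4q_i^2$ are all prime.
\end{theorem}

The congruence conditions are necessary if all the $p_i$ and $q_i$ are to
exceed $5$. Theorem \ref{thm:gs} is a case of a general asymptotic
formula. Fix a primitive positive definite integral binary quadratic form
$f$ of discriminant $D$. Fix $t\geq 0$ and polynomials
$L_1,\dots,L_t\in\Z[x,y]$ of degree one whose linear parts are pairwise
non-proportional. Put $\Lambda(n)=\log|n|$ if $|n|$ is prime, and
$\Lambda(n)=0$ otherwise. For $z\in\Z^2$ let
\[ w(z)=\Lambda(f(z))\prod_{j=1}^t\Lambda(L_j(z)),\qquad
R_s(N)=\sum_{f(z_1)+\dots+f(z_s)=N}w(z_1)\cdots w(z_s). \]

The local factors are as follows. Let $p^*=p$ for odd primes $p$, and
$2^*=8$. Put
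\[ \Lambda_p(n)=\frac{p}{p-1}1_{p\nmid n},\qquad
w_p(z)=\prod_{j=1}^t\Lambda_p(L_j(z)), \]
and let $U_p$ be the set of $z\in(\Z/p^*\Z)^2$ with $p\nmid f(z)$. Define
\[ \sigma_{s,p}(N)=p^*\,\E_{z_1,\dots,z_s\in U_p}\,w_p(z_1)\cdots w_p(z_s)
1_{f(z_1)+\dots+f(z_s)\equiv N\ (p^*)} \]
and $\fS_s(N)=\prod_p\sigma_{s,p}(N)$. Finally, let $\kappa$ be the
number of proper automorphs of $f$ divided by the class number of $D$. It
is classical that the number of $z$ for which $f(z)$ is a prime up to $X$
is asymptotic to $\kappa X/\log X$.

\begin{theorem}\label{thm:main}
With this notation, the following hold as $X$ and $N$ tend to infinity.
\begin{enumerate}
\item $\sum_{f(z)\leq X}w(z)=\big(\kappa\prod_p\E_{z\in U_p}w_p(z)+o(1)\big)X$.
\item $\sum_{n\leq X}|R_2(n)-\kappa^2\fS_2(n)n|=o(X^2)$.
\item $R_3(N)=\big(\tfrac12\kappa^3\fS_3(N)+o(1)\big)N^2$.
\end{enumerate}
Moreover, for $s=2,3$ we have $\fS_s(N)\gg 1$ whenever no factor
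$\sigma_{s,p}(N)$ vanishes.
\end{theorem}

Part (1) is known, with explicit error terms, when one coordinate is
prime \cite{fi,lsx}, and when $f=x^2+ny^2$ and both coordinates are prime
\cite{gs}. For $t=0$, part (3) is covered by work of Kane \cite{kane}. To
our knowledge, (2) and (3) are new for every $t\geq 2$. As $t$ is
arbitrary, we may for instance combine the theorems of Vinogradov and of
Green and Tao \cite{gt-ap}.

\begin{corollary}\label{cor:ap}
Fix $k\geq 1$. Every sufficiently large $N\equiv 3\pmod{12}$ with
$5\nmid N$ is a sum of three primes of the form $a^2+d^2$, where $d\neq0$
and $|a|,|a+d|,\dots,|a+(k-1)d|$ are all prime.
\end{corollary}

We now describe the method. The transference principles of
\cite{shao,mms} ask for a majorant with less than $5/2$ or $3$ times the
mass of the primes. A Selberg sieve of level $X^{1/2}$ applied to $f(z)$
loses a factor of $4$. We take instead as majorant the set of $z$ whose
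associated ideal has no prime factor of norm below $X^{1/2-\epsilon}$.
This loses only a factor $1+O(\epsilon)$, and the work lies in finding
its exponential sum.

Our transference principle (Theorem \ref{thm:trans}) says that in this
exponential sum each weight $\Lambda(L_j(z))$ may be replaced by any
function close to it in a Gowers norm, at all frequencies at once. The
idea of controlling bilinear sums over a quadratic field by Gowers norms,
through concatenation, is that of Green and Sawhney \cite{gs}. We add
three things. First, the phase $e(\theta f(z))$ splits into functions of
two linear forms, and so costs nothing. Second, we arrange the sieve so
that Type I sums are needed only for very small moduli, which lets $t$ be
arbitrary. Third, we remove the excess of the majorant inside the ternary
count by positivity, so that no $L^q$ extension estimate is required.

\begin{remark}
Unlike the proof in \cite{shao}, ours uses $L$-functions and is
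ineffective. It also uses the Gowers uniformity of the primes with an
arbitrary logarithmic saving (Theorem \ref{thm:leng}). Since the order of
the Gowers norm grows as $\epsilon\to0$, we obtain no explicit error
terms.
\end{remark}

The paper is laid out in the following way. Section \ref{sec:concat}
contains the additive combinatorics. The majorant is constructed in
Section \ref{sec:majorant}, and the transference principle is proved in
Section \ref{sec:trans}. In Section \ref{sec:random} we evaluate the
exponential sum of the majorant, and in Section \ref{sec:proof} we deduce
the results stated above.

\section{Concatenation of box norms}\label{sec:concat}

The aim of this section is to bound an average of box norms along short
progressions by a single Gowers norm. Results of this kind go back to Tao
and Ziegler \cite{tz} and, with polynomial bounds, to Peluse and
Prendiville \cite{pp}. The argument for Lemma \ref{lem:step} and
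Proposition \ref{prop:concat} follows the approach of Kravitz, Kuca and
Leng \cite{kkl}.

Let $G$ be a finite abelian group, and let $g:G\to\C$ be $1$-bounded,
that is, $|g|\leq1$. Fourier transforms of functions are defined by
averages, and those of measures by sums. For a list
$\bmu=(\mu_1,\dots,\mu_d)$ of probability measures on $G$, draw
$h_j^0,h_j^1$ from $\mu_j$, all independently, and put
\[ \Delta_hg(x)=\prod_{\omega\in\{0,1\}^d}\mathcal{C}^{|\omega|}
g(x+h_1^{\omega_1}+\dots+h_d^{\omega_d}),\qquad
[g]_{\bmu}=\E_h\E_x\Delta_hg(x), \]
where $\mathcal{C}$ is complex conjugation. The order of the list does
not matter, and
\begin{equation}\label{basic}
[g]_{\bmu,\bnu}=\E_h[\Delta_hg]_{\bnu},\qquad
[g]_{\nu}=\sum_{\xi}|\hat\nu(\xi)|^2|\hat g(\xi)|^2.
\end{equation}
If every $\mu_j$ is uniform on $G$, then $[g]_{\bmu}=\|g\|_{U^d}^{2^d}$.
If $u_j(h_1,\dots,h_d)$ is $1$-bounded and does not depend on $h_j$, then
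$d$ applications of the Cauchy--Schwarz inequality give, for each $x$,
\begin{equation}\label{box}
\Big|\E_{h_j\sim\mu_j}\,g(x+h_1+\dots+h_d)\prod_{j=1}^du_j\Big|^{2^d}
\leq\E_h\Delta_hg(x).
\end{equation}
Random measures below are defined on finite probability spaces, and the
measures in a random list may depend on each other.

\begin{lemma}\label{lem:step}
Let $(\bmu,\nu)$ be a random list of $d+1$ probability measures, and let
$(\bmu',\nu')$ be an independent copy. Then
\[ \big(\E[g]_{\bmu,\nu}\big)^{2\cdot4^d}\leq\E[g]_{\bmu,\bmu',\nu*\nu'}. \]
\end{lemma}

\begin{proof}
Let $n$ be the difference of two independent samples from $\nu$, and put
$s=h_1^0+\dots+h_d^0$. Write $\Delta_h^*g$ for $\Delta_hg$ with the
factor $\omega=0$ omitted. Then
\[ \E[g]_{\bmu,\nu}=\E_x\,g(x)\,
\E\,\Delta_h^*g(x-s)\overline{\Delta_hg(x-s+n)}. \]
Apply Cauchy--Schwarz in $x$, and then replace $x$ by $x+s+s'$. The
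square of the left side is at most
\[ \E\,\E_x\,\Delta_h^*g(x+s')\overline{\Delta_hg(x+s'+n)}\;
\overline{\Delta_{h'}^*g(x+s)}\Delta_{h'}g(x+s+n'). \]
Each factor with $\omega\neq0$ is independent of one of the $2d$
variables $h_j^0,h_j'^0$. The two remaining factors are
$\bar g(x+s+s'+n)$ and $g(x+s+s'+n')$. By \eqref{box} in these $2d$
variables and H\"older's inequality (neither is needed if $d=0$),
\[ \big(\E[g]_{\bmu,\nu}\big)^{2\cdot4^d}\leq
\E\,[\bar g(\cdot+n)g(\cdot+n')]_{\bmu,\bmu'}. \]
For any function $u$ we have
\[ \E_{n,n'}\E_x\bar u(x+n)u(x+n')
=\sum_\xi|\hat\nu(\xi)|^2|\hat\nu'(\xi)|^2|\hat u(\xi)|^2=[u]_{\nu*\nu'}. \]
Apply this to the derivatives of $g$ along $(\bmu,\bmu')$, and use
\eqref{basic}.
\end{proof}

\begin{proposition}\label{prop:concat}
Let $\bmu=(\mu_1,\dots,\mu_d)$ be a random list of probability measures
such that
\[ \sum_\xi\big(\E|\hat\mu_j(\xi)|^2\big)^m\leq K\qquad(1\leq j\leq d). \]
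Then $\E[g]_{\bmu}\ll(K\|g\|_{U^k})^c$, where $k$, $c>0$ and the implied
constant depend only on $d$ and $m$.
\end{proposition}

\begin{proof}
We may assume that $m$ is a power of $2$. Consider lists formed from
finitely many independent copies $\bmu^v$ of $\bmu$, in which each entry
is either \emph{single}, of the form $\mu_j^v$, or \emph{double}, of the
form $\mu_j^v*\mu_j^{v'}$ with $v\neq v'$. We start from the list $\bmu$.

Suppose that the current list has a single entry $\mu_j^v$. Condition on
all copies other than $v$, and use \eqref{basic} to move the entries not
involving $v$ into the function. Apply Lemma \ref{lem:step} with
$\nu=\mu_j^v$, followed by H\"older's inequality. This bounds a power of
the current average by the average for a new list, which involves a new
copy $v'$. In it the chosen entry has become $\mu_j^v*\mu_j^{v'}$, and
every other entry involving $v$ is accompanied by the same entry with
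$v'$ in place of $v$. If $b(v)$ is the number of single entries belonging
to $v$, then $\sum_v3^{b(v)}$ has decreased. After at most $3^d$ steps
all entries are therefore double.

Apply this procedure $\log_2m$ times, each time to the list produced by
the previous round. We obtain
\[ \big(\E[g]_{\bmu}\big)^{O(1)}\leq\E[g]_{\nu_1,\dots,\nu_{d'}}, \]
where $d'=O(1)$ and each $\nu_i$ is a convolution of $m$ independent
copies of some $\mu_j$. Thus $\E\sum_\xi|\hat\nu_i(\xi)|^2\leq K$.

Let $K'\geq1$. Outside an event of probability at most $d'K/K'$, we have
$\sum_\xi|\hat\nu_i(\xi)|^2\leq K'$ for all $i$. In that case
\eqref{basic} and Cauchy--Schwarz give
$[g]_{\nu_i,\bnu}\leq(K'[g]_{\upsilon,\upsilon,\bnu})^{1/2}$ for any list
$\bnu$, where $\upsilon$ is the uniform measure. Using this $d'$ times,
\[ \E[g]_{\nu_1,\dots,\nu_{d'}}\leq d'K/K'+K'\|g\|_{U^{2d'}}. \]
Take $K'=(K/\|g\|_{U^{2d'}})^{1/2}$.
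\end{proof}

The next lemma verifies the hypothesis for the measures that we shall
meet.

\begin{lemma}\label{lem:spread}
Fix $\gamma>0$ and a nonzero integral quadratic form $Q$ in four
variables. Choose $\mathbf a$ uniformly among the integer points of
$[-A,A]^4$ with $Q(\mathbf a)\neq0$, and let $\mu$ be uniform on
$\{Q(\mathbf a)n:1\leq n\leq T\}\subset\Z/P\Z$. Suppose that
$|Q(\mathbf a)|T<P$ for all such $\mathbf a$, that $T\geq P^\gamma$, and
that $\eta P\ll A^2T$, where $0<\eta\leq1$. Then
$\sum_\xi(\E|\hat\mu(\xi)|^2)^m\ll\eta^{-1}$ for some $m=m(\gamma,Q)$.
\end{lemma}

\begin{proof}
It suffices to show, for $0<\sigma\leq1/2$, that
$\E|\hat\mu(\xi)|^2\geq\sigma$ for only $O(\eta^{-1}\sigma^{-O(1)})$
frequencies $\xi\in P^{-1}\Z/\Z$. By Parseval,
$\sum_\xi\E|\hat\mu(\xi)|^2=P/T\ll A^2/\eta$. There are also at most
$T^{1/\gamma}$ frequencies in all. We may thus assume that both $A$ and
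$T$ exceed a large fixed power of $1/\sigma$.

We use Vinogradov's lemma (see \cite[Lemma 3.2]{gt-nil}): if
$\|n\alpha+\beta\|\leq\theta$ for a proportion $\sigma$ of the integers
$n$ in an interval of length $A$, and if $A$ and $1/\theta$ exceed a
suitable power of $1/\sigma$, then $\|r\alpha\|\ll\sigma^{-O(1)}\theta/A$
for some positive integer $r\ll\sigma^{-O(1)}$.

Suppose that $\E|\hat\mu(\xi)|^2\geq\sigma$. Then
$\|Q(\mathbf a)\xi\|\leq1/(\sigma T)$ for $\gg\sigma A^4$ points
$\mathbf a$. Fix an integer vector $\mathbf e$ with $Q(\mathbf e)\neq0$.
Some line $\mathbf a_0+\Z\mathbf e$ contains $\gg\sigma A$ of these
points. Subtract the inequalities at $\mathbf a_0+n\mathbf e$ and
$\mathbf a_0+(n+h)\mathbf e$. For $\gg\sigma^2A$ values of $h=O(A)$,
there are $\gg\sigma^2A$ values of $n=O(A)$ with
\[ \|2Q(\mathbf e)hn\xi+\beta_h\|\leq2/(\sigma T), \]
where $\beta_h$ does not depend on $n$. Apply Vinogradov's lemma in $n$,
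fix the resulting $r$ by pigeonholing, and apply the lemma again in $h$.
We find that $\|r'\xi\|\ll\sigma^{-O(1)}/(A^2T)$ for some positive
$r'\ll\sigma^{-O(1)}$. The number of such $\xi$ is
$\ll\sigma^{-O(1)}(1+P/(A^2T))$, as required.
\end{proof}

\section{Construction of the majorant}\label{sec:majorant}

We now define the majorant and record three of its properties. Implied
constants may depend on $f$ and the $L_j$ throughout. Let $X$ be large,
write $\LL=\log X$, and let $\tau$ be the divisor function. Fix
$0<\epsilon<1/10$ and a smooth function $\phi:\R\to[0,1]$ supported in
$[-1,2]$.

Let $\K=\Q(\sqrt D)$. If $f=a_0x^2+b_0xy+c_0y^2$, identify $\Z^2$ with
the lattice
\[ \Gamma=\Z a_0+\Z\,\frac{b_0+\sqrt D}2, \]
and let $\fm$ be the ideal of $\mathcal O_\K$ that it generates. As $f$
is primitive, $\Nm\fm=a_0$, and so
\[ f(z)=\Nm(z\fm^{-1}). \]
We extend $f$ and the $L_j$ to $\fm$ as polynomials, and put
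$\iota=[\fm:\Gamma]$. Fix a representative $\fc$ of each ideal class, and
bases for the lattices $\fm$, $\fc^{-1}$ and $\fc\fm$. Every nonzero
integral ideal has the form $\fd=a\fc$ with $a\in\fc^{-1}$. It divides
$z\fm^{-1}$ exactly when $z=ab$ with $b\in\fc\fm$, and then
\begin{equation}\label{norm}
f(ab)=\Nm(a\fc)\,\Nm(b\fc^{-1}\fm^{-1}).
\end{equation}

Let $y=X^{1/2-\epsilon}$. For nonzero $z\in\fm$ put $\rho(z)=1$ if
$z\fm^{-1}$ has no prime factor of norm less than $y$, and put
$\rho(z)=0$ in all other cases. Our majorant is
\[ W(z)=\LL\,\rho(z)\,\phi(f(z)/X)\prod_{j=1}^t\Lambda(L_j(z))\qquad(z\in\Gamma). \]

The first lemma uses the familiar device of grouping prime factors, as in
\cite{harman}.

\begin{lemma}\label{lem:decomp}
Let $\Phi:\fm\to\C$ be supported on $0<f(z)\leq2X$, and let
$1\leq Z\leq X^{\epsilon/2}$. Then
\[ \sum_z\rho(z)\Phi(z)\ll
Z\max_{\Nm\fd\leq Z}\Big|\sum_{z\in\fd\fm}\Phi(z)\Big|
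+\LL^2\sup\Big|\sum_{a\in\fc^{-1}}\sum_{b\in\fc\fm}\alpha(a)\beta(b)\Phi(ab)\Big|. \]
The supremum is over the representatives $\fc$, over $Z\leq M\leq Zy$,
and over $1$-bounded $\alpha,\beta$ with $\alpha$ supported on
$M<\Nm(a\fc)\leq2M$.
\end{lemma}

\begin{proof}
Number the prime ideals in order of increasing norm. We have
$\rho(z)=\sum\mu(\fd)$, summed over the divisors $\fd$ of $z\fm^{-1}$
composed of primes of norm less than $y$. The $O(Z)$ ideals of norm at
most $Z$ give the first term.

Write any other squarefree $\fd$ as $\fp_1\fp_2\cdots$ with the primes in
decreasing order, and let $\fd_1=\fp_1\cdots\fp_r$ be the shortest
initial product of norm greater than $Z$. Then $Z<\Nm\fd_1\leq Zy$. Fix
$\fd_1=a\fc$, with one choice of $a$, and write $z=ab$. The sum of
$\mu(\fd/\fd_1)$ over the remaining factors is $1$ if
$b\fc^{-1}\fm^{-1}$ has no prime factor preceding $\fp_r$, and is $0$
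otherwise.

This condition has the form $u(a)\leq v(b)$, where $u$ and $v$ take
integer values of size $O(X)$. Its indicator function is
$\int_0^1\mathcal D(\vartheta)e(\vartheta(v(b)-u(a)))\,d\vartheta$ for a
Dirichlet kernel $\mathcal D$ of $L^1$ norm $O(\LL)$. This separates the
variables. Finally, split the range of $\Nm\fd_1$ dyadically.
\end{proof}

We call the two kinds of sums in Lemma \ref{lem:decomp} Type I and Type
II sums. Next, let $\mathcal U_p=\{z\in\Z_p^2:p\nmid f(z)\}$ with its
uniform probability measure, and let $\mathcal U=\prod_p\mathcal U_p$.

\begin{lemma}\label{lem:sw}
There is a function $\kappa_X$ on $[0,2X]$, with
$\kappa_X(u)=\kappa+O(\epsilon)$ uniformly, such that the following holds
for
\[ V(\beta)=\int_0^{2X}\kappa_X(u)\phi(u/X)e(\beta u)\,du. \]
Fix $A,B>0$. If $\psi:\Gamma\to\C$ is $1$-bounded and periodic modulo
$r\leq\LL^B$, and $|\beta|\leq\LL^B/X$, then
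\[ \LL\sum_{z\in\Gamma}\rho(z)\psi(z)\phi(f(z)/X)e(\beta f(z))
=V(\beta)\,\E_{\mathcal U}\psi+O_{A,B,\epsilon,\phi}(X\LL^{-A}). \]
\end{lemma}

\begin{proof}
We use the Siegel--Walfisz theorem for $\K$ \cite{mitsui}: for a modulus
whose norm is at most a fixed power of $\log u$, each of the $h$ ray
classes contains $\mathrm{li}(u)/h+O(u(\log u)^{-A'})$ prime ideals of
norm up to $u$, for any fixed $A'$.

An ideal of norm at most $2X$ with no prime factor of norm below $y$ has
at most two prime factors. Apply the theorem to the larger factor, and
the prime ideal theorem to the smaller. For $u\leq2X$, the number of such
ideals of norm up to $u$ in each ray class is
$h^{-1}\int_0^uk(v)\,dv+O(X\LL^{-A'})$ for any $A'$, where
\[ k(v)=\frac1{\log v}+\int_y^{\sqrt v}\frac{ds}{s\log s\log(v/s)}
\qquad(v\geq X^{1-\epsilon}) \]
and $k(v)=1/\LL$ for smaller $v$. Note that $\LL k(v)=1+O(\epsilon)$.

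We may assume that $\iota\mid r$. If $\rho(z)=1$, then $(f(z),r)=1$. The
classes of $\Gamma/r\Gamma$ on which $(f,r)=1$ all split into the same
number of classes modulo $\iota r\fm$. The map $z\mapsto z\fm^{-1}$ sends
each of the latter onto the integral ideals of a ray class modulo
$\iota r$, with a multiplicity independent of the class. Hence $\rho$ is
equidistributed among the classes with $(f,r)=1$, and its total density
is a constant multiple of $k$. The same argument applied to prime ideals
alone shows that the constant is $\kappa$. Put $\kappa_X=\kappa\LL k$ and
use partial summation, with $A'$ large.
\end{proof}

\begin{lemma}\label{lem:semi}
For large $X$, the sum of $W(z)$ over those $z$ for which $z\fm^{-1}$ is
a product of two prime ideals is $O(\epsilon X)$, with an implied
constant independent of $\epsilon$.
\end{lemma}

\begin{proof}
The points with $|L_j(z)|\leq X^{1/100}$ for some $j$ contribute $o(X)$.
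The norm of the smaller prime factor lies in one of $O(\epsilon\LL)$
ranges $[M,2M]$ with $y\leq M\leq\sqrt{2X}$. Fix this range and the class
$\fc$, and write $z=ab$. Then $(a,b)$ lies in a box in $\Z^4$ of volume
$O(X)$ with all sides at least $X^{1/6}$. The integer polynomial
$f(ab)\prod_j\iota L_j(ab)$ has no prime factor in $(\iota,X^{1/100}]$.

Let $\chi$ be the quadratic character of $\K$, and let $p$ be large. Each
factor in \eqref{norm} vanishes modulo $p$ with probability
$(1+\chi(p))/p+O(p^{-2})$. Given that neither vanishes, $ab$ is uniform
in $U_p$. So the polynomial vanishes with probability
$(t+2+2\chi(p))/p+O(p^{-2})$. Selberg's upper bound sieve
\cite[Chapter 7]{opera}, with level $X^{1/50}$, leaves $O(X\LL^{-t-2})$
points. Since $W\ll\LL^{t+1}$, the lemma follows.
\end{proof}

\section{The transference principle}\label{sec:trans}

Here and in Section \ref{sec:random}, implied constants may also depend
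on $\epsilon$ and $\phi$. For $g:\Z\to\C$ supported on $|n|\ll\sqrt X$,
define
\[ \|g\|_k^{2^k}=X^{-(k+1)/2}\sum_{x\in\Z,\,h\in\Z^k}\
\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}g(x+\omega\cdot h). \]
If $P\asymp\sqrt X$ is large enough, then $\|g\|_k$ is comparable to the
$U^k$ norm of $g$ in $\Z/P\Z$. In particular $\|g\|_k\ll\|g\|_{k+1}$. The
norm is unchanged when $g$ is transported by an injective affine map of
$\Z$, and H\"older's inequality gives
\begin{equation}\label{holder}
\|g\|_k^{2^k}\ll X^{-1/2}\sum_n|g(n)|^{2^k}.
\end{equation}

\begin{theorem}\label{thm:trans}
Fix nonzero linear forms $\lambda_0,\dots,\lambda_r:\fm\to\Z$, none of
$\lambda_1,\dots,\lambda_r$ being proportional to $\lambda_0$. There are
$k$ and $c>0$, independent of $X$, with the following property. Let
$g_0,\dots,g_r:\Z\to\C$ be $1$-bounded, with $g_0$ supported on
$|n|\ll\sqrt X$. Suppose that $\|g_0\|_k\leq\delta$, where
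$e^{-\sqrt\LL}\leq\delta\leq1$. Then, uniformly in $\theta\in\R$,
\[ \sum_{z\in\Gamma}\rho(z)\phi(f(z)/X)e(\theta f(z))
\prod_{j=0}^rg_j(\lambda_j(z))\ll\delta^cX\LL^2. \]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:trans}}

Choose integral forms $\lambda_{r+1},\lambda_{r+2}$, neither proportional
to $\lambda_0$, such that $f$ is a rational combination of their squares.
Call a function on $\fm$ \emph{admissible} if it has the form
\[ F=g_0(\lambda_0)\prod_{j=1}^{r+2}\tilde g_j(\lambda_j) \]
with $1$-bounded $\tilde g_j$. Multiplication by $e(\theta f)$, or by an
additive character of $\fm$, preserves admissibility.

Apply Lemma \ref{lem:decomp}. The indicator functions of $\Gamma$ and of
$\fd\fm$ are averages of characters. Restrict the variables to boxes
covering the support of $\phi(f/X)$, and then write
$\phi(f/X)=\int\hat\phi(u)e(uf/X)\,du$. Let $\square(A)$ denote the
lattice points whose two coordinates are at most $A$ in absolute value.
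It suffices to prove, for admissible $F$ and some $c_1>0$, that
\begin{align}
\E_{b\in\square(B)}F(b)&\ll\delta^{c_1}&&(B\asymp\sqrt X),\label{typeI}\\
\E_{a,a'\in\square(A)}\big|\E_{b\in\square(B)}F(ab)\overline{F(a'b)}\big|
&\ll\delta^{c_1}+A^{-1}&&(A\asymp\sqrt M,\ B\asymp\sqrt{X/M}).\label{typeII}
\end{align}
Indeed, the Type I sums are then $O(\delta^{c_1}X)$. By Cauchy--Schwarz
in $b$, the Type II sums are $O((\delta^{c_1/2}+Z^{-1/4})X)$. The theorem
follows with $Z=\delta^{-c_1/2}$.

We prove \eqref{typeII}, and may assume that $A$ is large. Let $\eta$ be
a small fixed power of $\delta$, and put $T=\lfloor\eta B/A\rfloor$.
Since $M\leq Zy$, we have $T\geq X^{\epsilon/4}$.

For fixed $a,a'$, the function $F(ab)\overline{F(a'b)}$ is the product of
$g_0(\lambda_0(ab))$ and of $d=2r+5$ other factors, each depending on a
single linear form in $b$. If the $j$th of these forms has coefficients
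$(s_1,s_2)$, let $v_j=(-s_2,s_1)$. The $j$th factor is invariant under
translation by $v_j$, and $|v_j|\ll A$. Put $q_j=\lambda_0(av_j)$. Up to
sign, this is the determinant of $\lambda_0(a\,\cdot)$ and the $j$th
form, so it is an integral quadratic form in $(a,a')$.

No $q_j$ vanishes identically. For a form $\lambda_i(a\,\cdot)$ with
$i\geq1$, this holds because $\lambda_i$ is not proportional to
$\lambda_0$. For a form $\lambda_i(a'\,\cdot)$, it holds because every
linear form on $\K$ has this shape for some $a'\in\K$. The pairs $(a,a')$
with some $q_j=0$ therefore contribute $O(1/A)$.

Replace $b$ by $b+n_1v_1+\dots+n_dv_d$ and average over
$1\leq n_j\leq T$. This changes the average over $b$ by $O(\eta)$. By
\eqref{box},
\[ \big|\E_bF(ab)\overline{F(a'b)}\big|\ll
\eta+\big(\E_b\,\mathcal B(\lambda_0(ab))\big)^{2^{-d}}, \]
where $\mathcal B(x)=\E_h\Delta_hg_0(x)\geq0$ is formed with the uniform
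measures $\mu_j$ on $\{q_j,2q_j,\dots,Tq_j\}$.

The coefficient vector of $\lambda_0(a\,\cdot)$ is an injective linear
function of $a$. It is a nonzero multiple of an integer vector of length
less than $\eta A$ for only
\[ \ll\sum_{0<|v|<\eta A}\frac A{|v|}\ll\eta A^2 \]
values of $a$. For every other nonzero $a$, the form $\lambda_0(ab)$
takes each value $O(B/(\eta A))$ times on $\square(B)$. Hence
\[ \E_b\,\mathcal B(\lambda_0(ab))\ll\frac1{\eta\sqrt X}\sum_x\mathcal B(x)
\ll\eta^{-1}[g_0]_{\mu_1,\dots,\mu_d}. \]
The last quantity is computed in $\Z/P\Z$, with $P\asymp\sqrt X$ so large
that no wrapping occurs. This is possible since $|q_j|T\ll\sqrt X$.

Now average over the pairs $(a,a')$ with all $q_j\neq0$, which make up at
least half of all pairs. By Lemma \ref{lem:spread}, Proposition
\ref{prop:concat} applies with $K\ll1/\eta$. For $k$ large enough, the
left side of \eqref{typeII} is therefore
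\[ \ll\eta+A^{-1}+\big(\eta^{-1}(\delta/\eta)^{c_2}\big)^{2^{-d}} \]
with $c_2>0$. Taking $\eta$ to be a sufficiently small power of $\delta$
gives \eqref{typeII}.

The same argument gives \eqref{typeI}, with $d=r+2$ and
$T=\lfloor\eta B\rfloor$. Here the $q_j$ are fixed nonzero integers. By
Parseval, the hypothesis of Proposition \ref{prop:concat} holds with
$m=1$ and $K=P/T\ll1/\eta$. \qed

\subsection{Replacing the primes by a model}

Put $\psi_p=\Lambda_p-1$, and $\psi_q=\prod_{p\mid q}\psi_p$ for
squarefree $q$. These functions are $1$-bounded. We use Heath-Brown's
model \cite{hb}
\[ \Lambda_{\leq R}=\sum_{q\leq R,\ q\text{ squarefree}}\psi_q. \]
As $|\psi_q(n)|=1/\varphi(q/(q,n))$, we have
$\Lambda_{\leq R}(n)\ll\tau(n)\log R$ for $n\neq0$. The following theorem
of Leng \cite{leng} rests on the inverse theorem of Leng, Sah and Sawhney
\cite{lss}. It is also the input used in \cite{gs}. The omission of prime
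powers from our $\Lambda$ is harmless, by \eqref{holder}.

\begin{theorem}[Leng]\label{thm:leng}
Let $y_0=\exp((\log x)^{1/10})$. For all fixed $k$ and $A$,
\[ \Big\|\Lambda-\prod_{p<y_0}\Lambda_p\Big\|_{U^k[1,x]}\ll_{k,A}(\log x)^{-A}. \]
\end{theorem}

\begin{lemma}\label{lem:model}
Fix $k$ and $A$. If $x\asymp\sqrt X$ and $2\leq R\leq\LL^{O(1)}$, then
\[ \|(\Lambda-\Lambda_{\leq R})1_{[1,x]}\|_k\ll\LL^{-A}+R^{-2^{-k-1}}. \]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:leng}, it is enough to bound the norm of
$\sum_{q>R}\psi_q$ on $[1,x]$, where $q$ runs over squarefree numbers
with all prime factors below $y_0$. Let $R_1=X^{2^{-k-3}}$ and
$\sigma=1/\log y_0$. Then
\[ \sum_{q>R_1}|\psi_q(n)|\leq R_1^{-\sigma}\prod_{p<y_0}(1+p^\sigma|\psi_p(n)|)
\ll R_1^{-\sigma}\LL\,\tau(n)^2, \]
which is negligible by \eqref{holder}.

For the terms with $R<q\leq R_1$, expand the $2^k$th power of the norm as
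a sum over tuples $(q_\omega)$. Each term is a sum of a periodic function
over a polytope of diameter $O(\sqrt X)$. Replacing each periodic
function by its mean costs $O(R_1^{2^{k+1}}X^{-1/2})=O(X^{-1/4})$ in
total. The mean is
\[ \prod_p\ \E_{n,h\bmod p}\prod_{\omega:\,p\mid q_\omega}\psi_p(n+\omega\cdot h). \]
The factor at $p$ vanishes if $p$ divides exactly one $q_\omega$. If $p$
divides at least two, it is at most $(\E|\psi_p|)^2=4/p^2$ in absolute
value, because two vertices of the cube are independent. Since
$\prod_{p\mid q_0}p^{1/2}>R^{1/2}$, the sum of the absolute values of the
means is at most $R^{-1/2}\prod_p(1+O(p^{-3/2}))$.
\end{proof}

Let
\[ S(\theta)=\sum_{z\in\Gamma}W(z)e(\theta f(z)), \]
and let $S_R(\theta)$ be the same sum with $\Lambda_{\leq R}$ in place of
each $\Lambda$.

\begin{proposition}\label{prop:replace}
For each $A$ there is a fixed power $R$ of $\LL$, which may be taken as
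large as we please, such that $S(\theta)=S_R(\theta)+O(X\LL^{-A})$
uniformly in $\theta$.
\end{proposition}

\begin{proof}
Let $Y$ be a power of $\LL$ to be chosen. Put
$\Lambda^\sharp(n)=\Lambda_{\leq R}(n)$ if $n\neq0$ and $\tau(n)\leq Y$,
and $\Lambda^\sharp(n)=0$ otherwise. Each $L_j$ takes each value
$O(\sqrt X)$ times on $f(z)\leq2X$. By H\"older's inequality and the
moments of $\tau$, replacing $\Lambda_{\leq R}$ by $\Lambda^\sharp$ in
$S_R$ costs $O(X\LL^{O(1)}/Y)$.

Choose $x\asymp\sqrt X$ with $|L_j(z)|\leq x$ whenever $f(z)\leq2X$, and
let $g=(\Lambda-\Lambda^\sharp)1_{[-x,x]}$. For any fixed $m$ and
$n\neq0$ we have
$|\Lambda_{\leq R}(n)-\Lambda^\sharp(n)|\ll\LL\,\tau(n)^{m+1}Y^{-m}$.
Hence Lemma \ref{lem:model} and \eqref{holder} give
\[ \|g\|_k\ll Y^{-m}\LL^{O_{k,m}(1)}, \]
provided that $R$ is at least a suitable power of $Y$.

Now replace $\Lambda(L_j)$ by $\Lambda^\sharp(L_j)$ for one $j$ at a
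time. Both weights are $O(Y\LL)$. After scaling by this bound, each
difference is a sum of the kind in Theorem \ref{thm:trans}, with
$\lambda_0=\iota(L_j-L_j(0))$ and with $g_0$ obtained from $g$ by an
affine change of variable. The total error is
\[ \ll X\,Y^{t-cm}\LL^{O_{k,m}(1)}. \]
Choose $m$ with $cm\geq t+1$, then $Y$, and then $R$.
\end{proof}

\section{Pseudorandomness of the majorant}\label{sec:random}

For $\theta\in\Q/\Z$ write $\theta=\sum_p\theta_p$, where $\theta_p$ has
order a power of $p$, and put
\[ \fg_p(\theta_p)=\E_{z\in\mathcal U_p}w_p(z)e(\theta_pf(z)),\qquad
\fg(\theta)=\prod_p\fg_p(\theta_p). \]
The product converges by Lemma \ref{lem:local} below. Given $H=\LL^B$,
the major arcs consist of the points $a/q+\beta$ with $q\leq H$,
$(a,q)=1$ and $|\beta|\leq H/X$. Define
$\widetilde S(a/q+\beta)=\fg(a/q)V(\beta)$ on the major arcs, and
$\widetilde S=0$ elsewhere.

\begin{theorem}\label{thm:random}
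For each $A$ there is $B\geq A$ such that
$S(\theta)=\widetilde S(\theta)+O(X\LL^{-A})$ uniformly in $\theta$.
\end{theorem}

Choose $R\geq\LL^{2A}$ as in Proposition \ref{prop:replace}. It suffices
to prove the estimate for $S_R$. We expand $S_R$ into at most $R^t$
terms, one for each product $\prod_j\psi_{q_j}(L_j(z))$.

\subsection{Local densities}

For $J\subset\{1,\dots,t\}$ let
\[ I_p(J,\theta_p)=\E_{z\in\mathcal U_p}\,e(\theta_pf(z))\prod_{j\in J}\psi_p(L_j(z)), \]
so that $\fg_p(\theta_p)=\sum_JI_p(J,\theta_p)$.

\begin{lemma}\label{lem:local}
We have $I_p(J,\theta_p)=0$ unless $p^*\theta_p=0$. If $J\neq\emptyset$
and $\theta_p$ has order $p$, then $I_p(J,0)\ll p^{-2}$ and
$I_p(J,\theta_p)\ll p^{-3/2}$, and moreover
\[ \fg_p(0)=1+O(p^{-2}),\qquad\fg_p(\theta_p)=-\frac1{p-1}+O(p^{-3/2}). \]
\end{lemma}

\begin{proof}
Replace $z$ by $uz$ and average over $u\in1+p\Z_p$. This fixes $z$ modulo
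$p$, while $u^2$ is uniform on $1+p^*\Z_p$. The first claim follows.

For the rest we may take $p$ large. Then $f$ is uniformly distributed on
the nonzero residues, so $I_p(\emptyset,\theta_p)=-1/(p-1)$. Outside
$O(1)$ classes $z$ modulo $p$, at most one $L_j(z)$ vanishes, and so
\[ \prod_{j\in J}\psi_p(L_j(z))=(p-1)^{-|J|}\Big(1-p\sum_{j\in J}1_{p\mid L_j(z)}\Big). \]
On the line $L_j=0$, the form $f$ restricts to a polynomial of degree
exactly two. Thus the line has measure $1/p+O(p^{-2})$ in $\mathcal U_p$.
By the bound for Gauss sums, the integral of $e(\theta_pf)$ over it is
$O(p^{-3/2})$. The stated estimates follow.
\end{proof}

\subsection{Major arcs}

Let $\theta=a/q+\beta$ lie on a major arc, and write
$a/q=\sum_p\theta_p$. Apply Lemma \ref{lem:sw} to each term of $S_R$,
with
\[ \psi(z)=e(af(z)/q)\prod_j\psi_{q_j}(L_j(z)). \]
Writing $J_p=\{j:p\mid q_j\}$, we get
\[ S_R(\theta)=V(\beta)\sum_{q_1,\dots,q_t\leq R}\ \prod_pI_p(J_p,\theta_p)+O(X\LL^{-A}). \]
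Without the bound $q_j\leq R$, the sum over squarefree $q_j$ would equal
$\fg(a/q)$. The omitted terms contribute at most
\[ R^{-1/2}\prod_p\Big(|I_p(\emptyset,\theta_p)|
+p^{1/2}\sum_{J\neq\emptyset}|I_p(J,\theta_p)|\Big). \]
By Lemma \ref{lem:local}, the factor at $p$ is $1+O(p^{-3/2})$ if
$p\nmid q$, and is $O(1/p)$ if $p\mid q$. The product is therefore
bounded. As $V\ll X$, Theorem \ref{thm:random} holds on the major arcs,
for any fixed $B$.

\subsection{Minor arcs}

If $\theta$ is not on a major arc, Dirichlet's theorem gives
$|\theta-a/q|\leq q^{-2}$ with $(a,q)=1$ and $H<q\leq X/H$. Fix a term of
$S_R$. The function $1_\Gamma(z)\prod_j\psi_{q_j}(L_j(z))$ is periodic on
$\fm$ modulo $r=\iota q_1\cdots q_t\ll R^t$. Apply Lemma
\ref{lem:decomp} with $Z=H^{1/3}$.

In a Type I sum, expand this periodic function and $1_{\fd\fm}$ in
characters. The coefficients have total size at most $r$. On each of
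$O(\sqrt X)$ lines parallel to a basis vector of $\fm$, the phase is
quadratic, and its leading coefficient is a fixed nonzero integer
multiple of $\theta$. By Weyl's inequality and partial summation, the
Type I sum is
\[ \ll r\sqrt X\,(X/q+\sqrt X+q)^{1/2}\LL\ll rXH^{-1/2}\LL. \]

In a Type II sum, fix both variables modulo $r$, and group them according
to the two norms $m,n$ in \eqref{norm}. The resulting coefficients
$\alpha_m,\beta_n$ are bounded by a multiple of the divisor function. We
remove $\phi$ by partial summation, and use the classical bilinear
estimate (see \cite[Chapter 13]{ik})
\[ \sum_{\substack{M<m\leq2M\\ mn\leq u}}\alpha_m\beta_ne(\theta mn)
\ll\|\alpha\|_2\|\beta\|_2\Big(\frac Xq+M+\frac XM+q\Big)^{1/2}\LL
\qquad(u\leq2X). \]
Since $Z\leq M\leq\sqrt X$, the Type II sum is
$O(r^4XZ^{-1/2}\LL^{O(1)})$.

Altogether $S_R(\theta)\ll R^{5t}H^{-1/6}X\LL^{O(1)}$. Taking $B$ large
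finishes the proof of Theorem \ref{thm:random}.

\section{Proof of the main theorems}\label{sec:proof}

From now on, implied constants are independent of $\epsilon$, although
$X$ must be large in terms of $\epsilon$ and $\phi$. Apply Theorem
\ref{thm:random} with $A=10t+20$. In particular,
\begin{equation}\label{mass}
\sum_zW(z)=\fg(0)V(0)+o(X)\ll X.
\end{equation}
An integer $n\geq1$ has $O(\tau(n))$ representations by $f$. So if
$u\ll\LL^{t+1}$ is supported on $0<f(z)\leq2X$, then
\begin{equation}\label{L2}
\int_0^1\Big|\sum_zu(z)e(\theta f(z))\Big|^2d\theta\ll X\LL^{2t+5}.
\end{equation}

\subsection{The singular series and the singular integral}

For $s=2,3$ put
\[ A_s(q,n)=\sum_{\substack{a\bmod q\\(a,q)=1}}\fg(a/q)^se(-an/q),\qquad
\mathcal J_s(n)=\int_{|\beta|\leq H/X}V(\beta)^se(-n\beta)\,d\beta. \]
Then
\begin{equation}\label{factor}
\int_0^1\widetilde S(\theta)^se(-n\theta)\,d\theta
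=\mathcal J_s(n)\sum_{q\leq H}A_s(q,n).
\end{equation}
By orthogonality and Lemma \ref{lem:local},
$\sigma_{s,p}(n)=\sum_{\theta_p}\fg_p(\theta_p)^se(-n\theta_p)$. The same
lemma shows that the terms of order $p$ sum to $O(p^{-2})$ when $s=3$,
and to $1_{p\mid n}/p+O(p^{-3/2})$ when $s=2$. Write
$\Theta(n)=\prod_{p\mid n}(1+1/p)$. Taking Euler products, we obtain for
$n\neq0$ that $\sum_qA_s(q,n)=\fS_s(n)$, and that
\begin{equation}\label{series}
\begin{gathered}
\sum_qq^{1/4}|A_3(q,n)|\ll1,\\
\sum_q|A_2(q,n)|\ll\Theta(n),\qquad\sum_qq^{1/4}|A_2(q,n)|\ll\tau(n).
\end{gathered}
\end{equation}
Also $\sigma_{s,p}(n)\geq1-O(p^{-3/2})$, and for fixed $p$ this factor
takes finitely many values. This proves the last assertion of Theorem
\ref{thm:main}.

By Plancherel, $\int|V|^2\ll X$, and so Lemma \ref{lem:local} gives
$\int_0^1|\widetilde S|^2\ll X\LL$. Write $V=V_0+V_1$, where $V_0$ is
defined with $\kappa$ in place of $\kappa_X$. Then
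\[ V_0(\beta)\ll\frac X{1+X|\beta|},\qquad V_1(\beta)\ll\epsilon X,\qquad
\int|V_1|^2\ll\epsilon^2X. \]
If $\phi=1$ on $[0,1]$, Fourier inversion yields
\begin{equation}\label{integral}
\mathcal J_s(n)=\frac{\kappa^sn^{s-1}}{(s-1)!}+O(\epsilon X^{s-1})
\qquad(1\leq n\leq X).
\end{equation}

\subsection{The excess of the majorant}

Let $w_1(z)=w(z)\phi(f(z)/X)1_{f(z)\geq y}$ and $E=|W-w_1|$. Then
$0\leq w_1\leq2W$, and so $E\leq W$. We claim that
\begin{equation}\label{excess}
\sum_zE(z)\ll\epsilon X.
\end{equation}
The points with $f(z)\leq X\LL^{-t-2}$ contribute $o(X)$ trivially, as do
the $O(\sqrt X)$ points for which $z\fm^{-1}$ is a prime of degree two.
Products of two primes are covered by Lemma \ref{lem:semi}. At the
remaining points $f(z)$ is prime and $\log f(z)=\LL+O(\log\LL)$. There
$E=o(W)$, and \eqref{mass} applies. This proves \eqref{excess}.

The total weight of $w$ on $f(z)<y$ is $O(\sqrt X)$. Hence \eqref{mass}
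and \eqref{excess} give
\[ \sum_zw(z)\phi(f(z)/X)=\kappa\,\fg(0)X\int_0^\infty\phi+O(\epsilon X). \]
Let $\epsilon\to0$, and approximate $1_{[0,1]}$ from above and below by
functions $\phi$. This proves part (1) of Theorem \ref{thm:main}. For the
rest of the section, fix $\phi$ with $\phi=1$ on $[0,1]$.

\subsection{The binary problem}

Let $r(n)=\int_0^1S(\theta)^2e(-n\theta)\,d\theta$. By \eqref{mass} and
\eqref{excess},
\[ \sum_{n\leq X}|R_2(n)-r(n)|\ll\epsilon X^2. \]
Theorem \ref{thm:random} and \eqref{L2} give
$\int_0^1|S^2-\widetilde S^2|^2=o(X^3)$. By Parseval and Cauchy--Schwarz,
we may therefore replace $r(n)$ by the right side of \eqref{factor}, at a
total cost of $o(X^2)$. By \eqref{series} and \eqref{integral}, that
expression is
\[ \kappa^2\fS_2(n)n+O\big(\epsilon X\Theta(n)+XH^{-1/4}\tau(n)\big). \]
The errors sum to $O(\epsilon X^2)$. Since $\epsilon$ is arbitrary, part
(2) follows.

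\subsection{The ternary problem}

Take $X=N$, and write
\[ \langle u_1,u_2,u_3\rangle=\sum_{f(z_1)+f(z_2)+f(z_3)=N}u_1(z_1)u_2(z_2)u_3(z_3). \]
Theorem \ref{thm:random} and \eqref{L2} give
$\int_0^1|S^3-\widetilde S^3|=o(N^2)$. By \eqref{factor},
\eqref{series} and \eqref{integral},
\begin{equation}\label{WWW}
\langle W,W,W\rangle=\tfrac12\kappa^3\fS_3(N)N^2+O(\epsilon N^2).
\end{equation}
By \eqref{L2}, the solutions with some $f(z_i)<y$ contribute $o(N^2)$ to
$R_3(N)$. As $w_1\leq2W$, it follows that
\begin{equation}\label{compare}
|R_3(N)-\langle W,W,W\rangle|\ll\langle E,W,W\rangle+o(N^2).
\end{equation}

We have no estimate for the exponential sum of $E$ beyond \eqref{L2}, but
none is needed. By \eqref{L2}, Theorem \ref{thm:random} and
Cauchy--Schwarz, we may replace $S^2$ by $\widetilde S^2$ in the integral
for $\langle E,W,W\rangle$, at a cost of $o(N^2)$. The $N^{o(1)}$ points
with $f(z)=N$ are negligible. Since $\mathcal J_2(n)\ll N$ for all $n$,
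\eqref{factor} and \eqref{series} give
\[ \langle E,W,W\rangle\ll N\sum_{f(z)\neq N}E(z)\Theta(N-f(z))+o(N^2). \]
By \eqref{excess}, the bound $E\leq W$ and Cauchy--Schwarz, the right
side is $O(\epsilon^{1/2}N^2)$ provided that
\begin{equation}\label{last}
\sum_{f(z)\neq N}W(z)\Theta(N-f(z))^2\ll N.
\end{equation}

To prove \eqref{last}, use $\Theta(n)^2\ll\sum_{d\mid n}d^{-3/4}$. The
divisors $d>\LL^A$ contribute at most
\[ \LL^{-3A/4}\sum_{f(z)\neq N}W(z)\tau(|N-f(z)|)\ll N\LL^{t+4-3A/4}, \]
by \eqref{L2} and Cauchy--Schwarz. For $d\leq\LL^A$, Theorem
\ref{thm:random} and Lemma \ref{lem:local} give
\[ \sum_{f(z)\equiv N\ (d)}W(z)\leq\frac1d\sum_{j\bmod d}|S(j/d)|
\ll\frac Nd\sum_{j\bmod d}|\fg(j/d)|+O_\epsilon(N\LL^{-A}), \]
and the last sum over $j$ is $O(d^{1/4})$. Multiplying by $d^{-3/4}$ and
summing over $d$ gives $O(N)$. This proves \eqref{last}.

Combining \eqref{WWW} and \eqref{compare}, we find that
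\[ R_3(N)=\tfrac12\kappa^3\fS_3(N)N^2+O(\epsilon^{1/2}N^2) \]
for all large $N$. Letting $\epsilon\to0$ completes the proof of Theorem
\ref{thm:main}.

\subsection{The local conditions}

For Theorem \ref{thm:gs}, take $f=x^2+4y^2$, $L_1=x$ and $L_2=y$. We must
check that no $\sigma_{3,p}(N)$ vanishes. Consider the values of $f$ with
$p\nmid xyf$. They are $5$ modulo $8$, $2$ modulo $3$, and $\pm2$ modulo
$5$. Sums of three such values give exactly the conditions
$N\equiv15\pmod{24}$ and $5\nmid N$. For $p\geq7$ and $p\nmid n$, the
congruence $f\equiv n\pmod p$ has at least $p-1$ solutions, and at most
four of them have $p\mid xy$. So every nonzero residue occurs, and every
$N$ is a sum of three nonzero residues.

For Corollary \ref{cor:ap}, take $f=x^2+y^2$ and $L_j=x+(j-1)y$ for
$1\leq j\leq k$. With $x$ odd and $y$ even, $f$ takes the values $1$ and
$5$ modulo $8$, which handles $N\equiv3\pmod4$. For odd $p$ take
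$y\equiv0\pmod p$, so that it suffices to write $N$ as a sum of three
nonzero squares. This is possible modulo $3$ as $3\mid N$, modulo $5$ as
$5\nmid N$, and modulo $p\geq7$ by the Cauchy--Davenport theorem.
Finally, by \eqref{L2}, the solutions in which some $y$ is zero
contribute $o(N^2)$ to $R_3(N)$.

\end{document}
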